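\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{{\mathbb N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\BV}{\mathrm{BV}}
\newcommand{\liploc}{\mathrm{Lip}_{\mathrm{loc}}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}
\title{A variational proof of the strong approximation\\
of sets of finite perimeter in metric spaces
\footnote{{\it Keywords\,}: metric measure space, finite perimeter, $\BV$ norm,
measure theoretic boundary, Ekeland's variational principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a complete metric space with a doubling measure and a Poincar\'e inequality, Lahti proved that every set of finite perimeter is a limit, in the $\BV$ norm, of sets whose topological and measure theoretic boundaries agree up to a negligible set. We give a short proof based on one application of Ekeland's variational principle. It uses neither capacities nor quasicontinuity, and it makes the two boundaries exactly equal, which answers a question of Lahti.
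\end{abstract}

\section{Introduction}

In Euclidean space, mollification produces smooth sets that are close to a given set of finite perimeter in measure and in perimeter, see \cite[Theorem 3.42]{AFP}. Closeness in the $\BV$ norm is harder to achieve, since the two boundaries must then overlap almost entirely. Quentin de Gromard achieved it first with sets bounded by pieces of finitely many $C^1$ hypersurfaces \cite{Q1}, and later with sets of class $C^1$ \cite{Q2}.

In a complete metric space with a doubling measure and a Poincar\'e inequality, the corresponding result is due to Lahti \cite[Theorem 5.2]{L}. Given a set $E$ of finite perimeter in an open set $\Omega$, and $\eps>0$, he found a set $F$ with $\Vert\chi_F-\chi_E\Vert_{\BV(\Omega)}<\eps$ and $\mathcal H(\Omega\cap\partial F\setminus\partial^*F)=0$. Here $\partial^*F$ is the measure theoretic boundary and $\mathcal H$ is the Hausdorff measure of codimension $1$. His proof combines the quasicontinuity theorem of \cite{LaSh} with capacity estimates, discrete convolutions and their boundary behavior, and a study of the level sets of Lipschitz functions. He ended the paper with two questions. The first is whether the exceptional set can be made empty. The second, on approximating $\BV$ functions by functions with semicontinuous approximate limits, was answered by Lahti and Nguyen \cite[Theorem 1.1]{LN}.

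We prove Lahti's theorem without any of the tools just listed. In Theorem \ref{thm:main} we obtain
\[
\Vert\chi_F-\chi_E\Vert_{\BV(\Omega)}<\eps\quad\textrm{and}\quad
\Omega\cap\partial F=\Omega\cap\partial^*F,
\]
which also answers the first question; we know of no earlier answer in the metric setting. The idea is to fix a compact set $K\subset\partial^*E$ carrying most of the perimeter, and to decrease the perimeter of $E$ while charging for any change of the set with a weight that blows up at $K$. On $K$, the weight forces the new set to have the same densities as $E$. Away from $K$, the weight is locally bounded, so the new set almost minimizes perimeter and its two boundaries agree.

The ingredients have precedents. Penalized perimeter problems are a classical device, see e.g. \cite{BGT,TG}. The closest work in metric spaces is that of Koivu, Lu\v{c}i\'c and Rajala \cite{KLR}, who use a constant weight to approximate domains in measure. Fixing a large compact part of the boundary is familiar from Euclidean approximation results such as \cite{DFP}. The regularity argument in Lemma \ref{lem:regularity} is adapted from Kinnunen, Korte, Lorent and Shanmugalingam \cite[Theorem 4.2]{KKLS}, who build on De Giorgi's method and on David and Semmes \cite{DS}. What we add is the singular weight, which turns approximation in measure into approximation in the $\BV$ norm.

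\section{Notation and background}

Our assumptions are those of \cite{L}. The metric space $(X,d)$ is complete and has at least two points, and $\mu$ is a Borel regular outer measure with
\[
0<\mu(B(x,2r))\le C_d\,\mu(B(x,r))<\infty
\]
for all open balls $B(x,r)$. Closed bounded sets are then compact, and with $Q:=\log_2C_d$ we have
\begin{equation}\label{eq:mass}
\mu(B(x,r))\ge C_d^{-1}r^Q\mu(B(x,1)),\qquad 0<r\le1.
\end{equation}
The letter $\Omega$ always denotes an open set, and $A\Subset\Omega$ means that $\overline A$ is a compact subset of $\Omega$. The measure $\mathcal H$ is obtained by Carath\'eodory's construction from the gauge $\mu(B(x,r))/r$; it plays no role in the proofs.

For a $\mu$-measurable set $E\subset X$, write
\[
\theta_E(x,r):=\frac{\mu(E\cap B(x,r))}{\mu(B(x,r))}.
\]
Let $I_E$ and $O_E$ be the sets of points where $\theta_E(x,r)$ tends to $1$ and to $0$, respectively, as $r\to0$. The measure theoretic boundary is $\partial^*E:=X\setminus(I_E\cup O_E)$. These three sets are Borel, they do not change when $E$ is modified in a $\mu$-null set, and $\partial^*E\subset\partial E$. Lebesgue's differentiation theorem gives $\mu(E\Delta I_E)=0$ and $\mu(\partial^*E)=0$.

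A Borel function $g\ge0$ is an upper gradient of $u$ in $\Omega$ if $|u(x)-u(y)|\le\int_\gamma g\,ds$ for every rectifiable curve $\gamma$ in $\Omega$ joining $x$ to $y$. If $u\in\liploc(\Omega)$ has an upper gradient $g$, and $\eta\ge0$ is Lipschitz with pointwise Lipschitz constant $\Lip\eta$, then the product rule along curves shows that $\eta g+|u|\Lip\eta$ is an upper gradient of $\eta u$. We assume a $(1,1)$-Poincar\'e inequality: there are $C_P,\lambda\ge1$ such that
\[
\frac1{\mu(B(x,r))}\int_{B(x,r)}|u-u_{B(x,r)}|\,d\mu
\le\frac{C_Pr}{\mu(B(x,\lambda r))}\int_{B(x,\lambda r)}g\,d\mu
\]
for all balls, all $u\in L^1_{\loc}(X)$ and all upper gradients $g$ of $u$. Here $u_{B(x,r)}$ is the mean value of $u$ in the ball.

The total variation of $u\in L^1_{\loc}(\Omega)$ is
\[
\Vert Du\Vert(\Omega):=\inf\liminf_{i\to\infty}\int_\Omega g_i\,d\mu,
\]
where the infimum is over all $u_i\in\liploc(\Omega)$ converging to $u$ in $L^1_{\loc}(\Omega)$, and all upper gradients $g_i$ of $u_i$ in $\Omega$. For a general set $A$, one takes the infimum of the total variations in the open sets containing $A$. We put
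\[
\Vert u\Vert_{\BV(\Omega)}:=\Vert u\Vert_{L^1(\Omega)}+\Vert Du\Vert(\Omega),
\qquad P(E,A):=\Vert D\chi_E\Vert(A).
\]
It follows from the definition that $\Vert Du\Vert(\Omega)$ is lower semicontinuous under convergence in $L^1_{\loc}(\Omega)$, that $\Vert D(u\pm v)\Vert\le\Vert Du\Vert+\Vert Dv\Vert$, and that $P(X\setminus E,\cdot)=P(E,\cdot)$. If $\Vert Du\Vert(\Omega)<\infty$, then $\Vert Du\Vert$ is a Radon measure on $\Omega$, and the coarea formula
\begin{equation}\label{eq:coarea}
\Vert Du\Vert(A)=\int_{-\infty}^{\infty}P(\{u>t\},A)\,dt
\end{equation}
holds for Borel sets $A\subset\Omega$; see \cite[Theorem 3.4, Proposition 4.2]{M}.

The Poincar\'e inequality enters only through two standard facts about a set $E$ with $P(E,\Omega)<\infty$. The first is the relative isoperimetric inequality of \cite{M}, see also \cite[Theorem 1.17]{BPR}: there are $\kappa>1$ and $C_I$, depending only on $C_d,C_P,\lambda$, such that
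\begin{equation}\label{eq:iso}
\min\{\theta_E(x,r),\,1-\theta_E(x,r)\}
\le C_I\left(\frac{r\,P(E,B(x,2\lambda r))}{\mu(B(x,r))}\right)^{\kappa}
\end{equation}
whenever $B(x,2\lambda r)\Subset\Omega$. The second is that perimeter is carried by the measure theoretic boundary \cite[Theorems 5.3 and 5.4]{A}:
\begin{equation}\label{eq:carried}
P(E,\Omega\setminus\partial^*E)=0.
\end{equation}
Both facts are often stated for $\Omega=X$, but they are local. Indeed, in any open $\Omega'\Subset\Omega$ the set $E$ agrees with a set of finite perimeter in $X$, namely a suitable superlevel set of $\eta\chi_E$ for a Lipschitz cutoff function $\eta$.

\section{Preliminary results on almost minimizers}

We begin with Ekeland's variational principle \cite{E}, and include its standard proof.

\begin{lemma}\label{lem:ekeland}
Let $(M,\rho)$ be a complete metric space, let $\Phi\colon M\to[0,\infty]$ be lower semicontinuous, and let $a\in M$ with $\Phi(a)<\infty$. Then there is $b\in M$ such that
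\[
\Phi(b)+\rho(a,b)\le\Phi(a)\quad\textrm{and}\quad
\Phi(b)\le\Phi(c)+\rho(b,c)\ \textrm{ for all }c\in M.
\]
\end{lemma}

\begin{proof}
The set $S(p):=\{c\in M:\,\Phi(c)+\rho(p,c)\le\Phi(p)\}$ is closed and contains $p$, and $c\in S(p)$ implies $S(c)\subset S(p)$. Let $a_0:=a$, and choose $a_{k+1}\in S(a_k)$ with $\Phi(a_{k+1})\le\inf_{S(a_k)}\Phi+2^{-k}$. Every $c\in S(a_{k+1})$ satisfies $\rho(a_{k+1},c)\le\Phi(a_{k+1})-\Phi(c)\le2^{-k}$. Hence the nested sets $S(a_k)$ have exactly one common point $b$. Then $b\in S(a)$ and $S(b)=\{b\}$, which gives both claims.
\end{proof}

Next we show that an almost minimizer of perimeter is trivial near any point of density $0$ or $1$.

\begin{lemma}\label{lem:regularity}
Let $P(F,\Omega)<\infty$, let $B(x,R)\Subset\Omega$, and let $\Lambda>0$. Suppose that
\begin{equation}\label{eq:almost}
P(F,\Omega)\le P(G,\Omega)+\Lambda\mu(F\Delta G)
\end{equation}
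for every $\mu$-measurable set $G$ with $F\Delta G\subset B(x,R)$. If $x$ belongs to $O_F$ or to $I_F$, then it is an interior point of that set.
\end{lemma}

\begin{proof}
The hypothesis is also satisfied by $X\setminus F$, so we may assume that $x\in O_F$. By decreasing $R$, we may assume that $\Lambda R\le1$.

Let $y\in B(x,R/2)$ and $0<r\le R/2$, and write $B:=B(y,r)$ and $B':=B(y,r/2)$. Take a $4/r$-Lipschitz function $0\le\eta\le1$ that vanishes in $B'$ and equals $1$ outside $B(y,3r/4)$. Take $u_i\in\liploc(\Omega)$ converging to $\chi_F$ in $L^1_{\loc}(\Omega)$, with upper gradients $g_i$ such that $\int_\Omega g_i\,d\mu\to P(F,\Omega)$. Then $g_i\chi_{\Omega\setminus B'}+4r^{-1}|u_i|\chi_B$ is an upper gradient of $\eta u_i$, and $\liminf_i\int_{B'}g_i\,d\mu\ge P(F,B')$. Thus
\[
\Vert D(\eta\chi_F)\Vert(\Omega)\le P(F,\Omega)-P(F,B')+\frac4r\mu(F\cap B).
\]
For $0<t<1$, the set $G=\{\eta\chi_F>t\}$ differs from $F$ only within $F\cap B$. Integrating \eqref{eq:almost} over $t$, and using \eqref{eq:coarea} and $\Lambda\le1/r$, we get
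\[
P(F,\Omega)\le\Vert D(\eta\chi_F)\Vert(\Omega)+\frac1r\mu(F\cap B).
\]
Together, these two inequalities give
\begin{equation}\label{eq:caccioppoli}
P(F,B(y,r/2))\le\frac5r\mu(F\cap B(y,r)).
\end{equation}

Write $\theta:=\theta_F$ and $\tau:=1/(4\lambda)$. By doubling, by \eqref{eq:iso} in the ball $B(y,\tau r)$, and by \eqref{eq:caccioppoli}, there is $C=C(C_d,C_P,\lambda)\ge1$ such that
\[
\theta(y,\tau r)\le C\theta(y,r)\quad\textrm{and}\quad
\min\{\theta(y,\tau r),\,1-\theta(y,\tau r)\}\le C\theta(y,r)^\kappa.
\]
Fix $\delta>0$ so small that $C\delta\le1/2$ and $C\delta^\kappa\le\delta$. If $\theta(y,r)\le\delta$, the first inequality shows that the minimum in the second is $\theta(y,\tau r)$. Hence
\begin{equation}\label{eq:step}
\theta(y,r)\le\delta\quad\Longrightarrow\quad\theta(y,\tau r)\le\delta.
\end{equation}

Since $x\in O_F$, there is $0<s\le R/2$ with $\theta(x,2s)\le\delta/C_d^2$. For every $y\in B(x,s)$ we have $B(y,s)\subset B(x,2s)\subset B(y,4s)$, and so $\theta(y,s)\le\delta$. By \eqref{eq:step}, $\theta(y,\tau^ks)\le\delta\le1/2$ for all $k\in\N$, so that $y\notin I_F$. Since $\mu(F\setminus I_F)=0$, we conclude that $\mu(F\cap B(x,s))=0$, and therefore $B(x,s)\subset O_F$.
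\end{proof}

\section{Approximation of sets of finite perimeter}

We can now prove the approximation theorem.

\begin{theorem}\label{thm:main}
Suppose that $\Omega\subset X$ is open and that $E\subset X$ is $\mu$-measurable with $P(E,\Omega)<\infty$. For every $\eps>0$ there is a Borel set $F\subset X$ such that
\[
\Vert\chi_F-\chi_E\Vert_{\BV(\Omega)}<\eps\quad\textrm{and}\quad
\Omega\cap\partial F=\Omega\cap\partial^*F.
\]
In particular, $\mathcal H(\Omega\cap\partial F\setminus\partial^*F)=0$.
\end{theorem}

\begin{proof}
\emph{The construction.}
By \eqref{eq:carried} and inner regularity, there is a compact set $K\subset\Omega\cap\partial^*E$ with $P(E,\Omega\setminus K)<\eps/2$. Note that $\mu(K)=0$. Define
\[
w:=1+\dist(\cdot,K)^{-Q-1}\ \textrm{ in }X\setminus K,
\qquad\rho(G,H):=\int_{G\Delta H}w\,d\mu,
\]
with $w:=1$ if $K$ is empty. Let $M$ consist of the $\mu$-measurable sets $G\subset X$ with $\rho(G,E)<\infty$, identified up to $\mu$-null sets. The map $G\mapsto\chi_G-\chi_E$ is an isometry of $(M,\rho)$ onto a closed subset of $L^1(X,w\,d\mu)$, so $M$ is complete. Since $w\ge1$, the function $P(\cdot,\Omega)$ is lower semicontinuous on $M$. Lemma \ref{lem:ekeland} with $a=E$ gives $F\in M$ such that
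\begin{gather}
P(F,\Omega)+\rho(F,E)\le P(E,\Omega),\label{eq:ek1}\\
P(F,\Omega)\le P(G,\Omega)+\rho(F,G)\quad\textrm{for all }G\in M.\label{eq:ek2}
\end{gather}
We choose the representative with $F=I_F$.

Let $x\in K$ and $0<r\le1$. Then $w\ge r^{-Q-1}$ almost everywhere in $B(x,r)$, and so by \eqref{eq:mass},
\begin{equation}\label{eq:density}
\theta_{F\Delta E}(x,r)\le\frac{r^{Q+1}\rho(F,E)}{\mu(B(x,r))}
\le\frac{C_d\,\rho(F,E)}{\mu(B(x,1))}\,r\to0\quad\textrm{as }r\to0.
\end{equation}

\emph{The norm estimate.}
Let $u:=\chi_F-\chi_E$. By \eqref{eq:ek1} we have $\Vert Du\Vert(\Omega)<\infty$, and \eqref{eq:coarea} gives
\[
\Vert Du\Vert=P(F\setminus E,\cdot)+P(E\setminus F,\cdot)\quad\textrm{on }\Omega.
\]
By \eqref{eq:density}, neither $\partial^*(F\setminus E)$ nor $\partial^*(E\setminus F)$ meets $K$. Hence $\Vert Du\Vert(K)=0$ by \eqref{eq:carried}, and so $P(F,K)=P(E,K)$ by subadditivity. Subtracting this from \eqref{eq:ek1}, we get
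\[
P(F,\Omega\setminus K)+\rho(F,E)\le P(E,\Omega\setminus K).
\]
Therefore
\begin{align*}
\Vert u\Vert_{\BV(\Omega)}
&=\mu(\Omega\cap(F\Delta E))+\Vert Du\Vert(\Omega\setminus K)\\
&\le\rho(F,E)+P(F,\Omega\setminus K)+P(E,\Omega\setminus K)\\
&\le2P(E,\Omega\setminus K)<\eps.
\end{align*}

\emph{The boundary.}
Since $K\subset\partial^*E$, \eqref{eq:density} shows that $K\subset\partial^*F$. Thus for any $x\in\Omega\setminus\partial^*F$ there is a ball $B(x,R)\Subset\Omega\setminus K$, and in this ball $w$ is bounded by some $\Lambda<\infty$. Every $\mu$-measurable set $G$ with $F\Delta G\subset B(x,R)$ then belongs to $M$, and \eqref{eq:ek2} implies \eqref{eq:almost}. By Lemma \ref{lem:regularity}, $x$ is an interior point of $I_F=F$ or of $O_F\subset X\setminus F$. In either case $x\notin\partial F$. Thus $\Omega\cap\partial F\subset\partial^*F$, and the inclusion $\partial^*F\subset\partial F$ always holds.
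\end{proof}

\begin{remark}
The set $F\cap\Omega$ is open, because $F=I_F$ contains no point of $\Omega\cap\partial F=\Omega\cap\partial^*F$. Moreover, \eqref{eq:ek1} shows that $P(F,\Omega)\le P(E,\Omega)$. Since $K$ may be enlarged freely, we can also require $\partial F$ to contain any prescribed compact subset of $\Omega\cap\partial^*E$.
\end{remark}

\end{document}
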